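\documentclass[letterpaper,english,prl,notitlepage,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{Measuring all Chern numbers from non-adiabatic fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern classes of a degenerate ground level do not depend on a basis, yet
existing ramp schemes obtain them by rebuilding the non-Abelian Berry curvature
one prepared state at a time. I show that such preparation is unnecessary. In
the maximally mixed ground state, the $n$th Chern character is the $n$th order
response of an $n$-point correlation function of the generalized forces, up to
an error exponentially small in the ramp time. I then prove that this order
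cannot be lowered. Under arbitrary driving, correlations of order $k$ determine
the Chern classes $c_1,\ldots,c_k$, and in general no characteristic number
that involves a higher class. For an $N$-fold degenerate level the protocol
needs $N^2$ runs up to logarithms, which is optimal, and a version with
polynomial cost works when the degeneracy is lifted. For a spin-$3/2$ in a
quadrupole field, two energy measurements in a single run distinguish the
second Chern numbers $+1$ and $-1$ with certainty, whereas any number of runs
with one measurement each cannot distinguish them at all.
\end{abstract}
\maketitle

Chern numbers compress the geometry of a family of ground states into integers,
and these integers can often be seen in the dynamics. The first Chern number
sets the Hall conductance \cite{TKNN}. It also governs the transverse force
felt during a slow parameter ramp \cite{Gritsev}, an effect that has been used
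to measure it in superconducting circuits \cite{Schroer,Roushan}. A degenerate
ground level carries a tower of further invariants, beginning with the second
Chern number $C_2$ \cite{Avron}.

Kolodrubetz extended the ramp method to $C_2$ \cite{Kolodrubetz}, and Sugawa
\emph{et al.} measured $C_2$ from such a response \cite{Sugawa}. For an
$N$-fold degenerate level the method needs $N^2$ pure states carried along a
common path, or else random pure states that can each be probed many times.
Later proposals using microwave absorption \cite{Weisbrich} or quenches
\cite{Ding} also rely on prepared superpositions. For Dirac Hamiltonians the
traced quantum metric suffices, but it fixes the Chern form only up to a sign
\cite{Mera}. Nonlinear Hall responses give higher Chern numbers
\cite{Qi,Lohse,Bouhiron,Petrides}, but need an extended system with a magnetic
perturbation. Current noise is known to contain the first Chern number
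\cite{Neupert,WangBraunstein} and the square of the Berry curvature \cite{Wei},
and the first Chern number of a unique ground state can now be found in nearly
optimal evolution time \cite{Imamura}. Ref.~\cite{Kolodrubetz} left open how
its product of linear responses is related to nonlinear response and to
fluctuations.

Here I answer that question for Chern classes of every order. The $n$th Chern
character turns out to be a nonlinear response of the $n$-point force
fluctuations in the maximally mixed ground state, so neither a pure state nor a
choice of gauge is needed. No drive can extract it in general from fluctuations
of lower order. The resulting protocol uses $n$ measurements per run and, up to
logarithms, $N^2$ runs, and I prove that both counts are optimal for
experiments that access the system through its Hamiltonian and forces.

\emph{Force correlations with degeneracies - }Let $H(\vect\lambda)$ be a smooth
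family of Hermitian matrices on a closed oriented manifold $\mathcal M$ of
dimension $2n$. Its ground level has known degeneracy $N$, projector $P$, and a
gap of at least $\Delta$. The generalized forces $M_\mu=-\partial_\mu H$ have
norm at most $L$, and I write $\kappa=L/\Delta$ and set $\hbar=1$. The Berry
curvature and the Chern character forms are
\begin{equation}
F_{\mu\nu}=iP[\partial_\mu P,\partial_\nu P]P,\qquad
\ch_k=\frac{1}{k!}\Tr\Big(\frac{F}{2\pi}\Big)^{k},
\label{eq:def}
\end{equation}
with $F=\frac12F_{\mu\nu}\,d\lambda_\mu\wedge d\lambda_\nu$. The classes
$\ch_1,\ldots,\ch_k$ and the Chern classes $c_1,\ldots,c_k$ are polynomials in
each other, so every Chern number is the integral of a polynomial in the
$\ch_k$.

Start in the zero-temperature Gibbs state $\rho=P/N$. A slow ramp of
$\lambda_\mu$ at velocity $v$ shifts the mean of $M_\nu$ by
$-v\,\tr F_{\mu\nu}$, where $\tr=\Tr/N$. The traceless part of the curvature is
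lost from this mean, but it survives in the fluctuations. With
$X\circ Y=(XY+YX)/2$, consider the symmetrized correlation of $k$ Heisenberg
forces at times $t_1<\cdots<t_k$,
\begin{equation}
G=\Tr\big[M_{\nu_k}(t_k)\circ(\cdots\circ(M_{\nu_1}(t_1)\circ\rho))\big].
\label{eq:G}
\end{equation}
Around each $t_j$ apply a separate ramp that passes through the base point with
velocity $v_j$,
\begin{equation}
\vect\lambda(t)=\vect\lambda+\sum_{j=1}^k v_j\,r(t-t_j)\,\vect e_{\mu_j}.
\label{eq:ramp}
\end{equation}

The shape $r$ must be chosen with care, because excitations left by one ramp or
measurement could contaminate the next. Fix an integer $m\ge1$ and let
$h=4/\Delta$. Let $u$ be a sum of $m$ independent times, each uniform on
$[0,h]$, and let $S(t)=\mathrm{Prob}(u>t)$. Define
\begin{equation}
r(t)=-r(-t)=\int_0^t S(t')S(t-t')\,dt'\qquad(t\ge0).
\label{eq:r}
\end{equation}
Then $r(0)=0$, $\dot r(0)=1$, and $r$ vanishes for $|t|\ge2mh$. Take
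$t_j=(5j-3)mh+u_j$ with independent copies $u_j$ of $u$. The ramps do not
overlap, and the whole sequence lasts $20km/\Delta$. The response of interest
is
\[
\chi_{\mu_1\nu_1,\ldots,\mu_k\nu_k}
=\overline{\frac{\partial^kG}{\partial v_1\cdots\partial v_k}}\,\bigg|_{v=0},
\]
where the bar averages over the $u_j$. In Appendix~\ref{app:response} I prove
that
\begin{multline}
\Big|\chi_{\mu_1\nu_1,\ldots,\mu_k\nu_k}
-(-1)^k\,\tr\big[F_{\mu_k\nu_k}\circ(\cdots\circ F_{\mu_1\nu_1})\big]\Big|\\
\le 3k\,2^{-m}(4m\kappa)^{2k}.
\label{eq:main}
\end{multline}
Each pair of a ramp and a force thus multiplies the state by one curvature
matrix, and the system itself forms the matrix product. The error is
exponentially small in the duration. It does not depend on $N$, on the
dimension of the Hilbert space, or on the excited spectrum beyond the gap.

\emph{Measuring Chern numbers - }The nested product in Eq.~\eqref{eq:main} is
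an average over orderings of the $k$ matrices. Two-forms commute, so all
orderings agree after antisymmetrization, and as $m\to\infty$
\begin{equation}
\ch_k=\frac{(-1)^kN}{k!\,(4\pi)^k}\,\chi_{\mu_1\nu_1,\ldots,\mu_k\nu_k}\,
d\lambda_{\mu_1}\wedge d\lambda_{\nu_1}\wedge\cdots\wedge d\lambda_{\nu_k}.
\label{eq:chk}
\end{equation}
In the sign convention of Ref.~\cite{Kolodrubetz},
$C_2=\int(\ch_2-\frac12\ch_1^2)$, which becomes
\begin{equation}
C_2=\int\frac{d^4\lambda}{32\pi^2}\,\epsilon^{\mu\nu\rho\sigma}
\big[N\chi_{\mu\nu,\rho\sigma}-N^2\chi_{\mu\nu}\chi_{\rho\sigma}\big].
\label{eq:C2}
\end{equation}
The state $\rho$ may be reached by cooling, or by adiabatic transport along any
path.

Could a cleverer drive make do with lower order? To pose this question, I
specify what can be done without knowing a basis of the Hilbert space. Call an
\emph{observable} any real linear combination of the $H(\vect\lambda)$, at any
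points, and their derivatives. In a \emph{force experiment}, each run starts in
a state that is a function of some $H(\vect\lambda)$, such as a thermal state
at any temperature. The system is driven by any time-dependent observable, with
no limit on speed or amplitude. A measurement is an instantaneous operation
whose Kraus operators are functions of a single observable, which covers both
weak and projective measurements of forces and energies. A correlation of order
$k$ is any $\Tr[\rho\,O_1(t_1)\cdots O_k(t_k)]$, for observables $O_j$ under
any drive and with the times in any order.

Now take $2n+1$ anticommuting Hermitian matrices of size $2^n$, with
$\gamma_a^2=1$ and $\gamma_0\gamma_1\cdots\gamma_{2n}=(-i)^n$. The two
monopoles
\begin{equation}
H_\pm(\vect x)=\mp\,\vect x\cdot\vect\gamma,\qquad \vect x\in S^{2n},
\label{eq:monopole}
\end{equation}
have $N=2^{n-1}$ and $\int\ch_n=\pm1$. Nevertheless, in every force experiment:
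\begin{enumerate}
\item[(i)] their correlations of every order $k<n$ coincide;
\item[(ii)] runs with fewer than $n$ measurements, even adaptive ones, have
identical outcome distributions;
\item[(iii)] in a run with any number of measurements and settings fixed in
advance, any $n-1$ outcomes have identical joint distributions.
\end{enumerate}
The reason is easy to see for $n=2$. A trace can detect the replacement
$\vect\gamma\to-\vect\gamma$ only through the product of all five matrices.
Driving never takes a force out of the span of the $\gamma_a$ and
$\gamma_a\gamma_b$, and the initial state supplies at most one more factor. A
mean force therefore contains at most three. The general proof is in
Appendix~\ref{app:lower}.

More than a sign is hidden, since $H_+\oplus H_+$ and $H_+\oplus H_-$ are also
indistinguishable, with $\int\ch_n=2$ and $0$. Direct sums, together with
Eq.~\eqref{eq:chk}, give a complete classification
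(Appendix~\ref{app:lower}). \emph{Let $q$ be a real polynomial in
$\ch_1,\ldots,\ch_n$, homogeneous of form degree $2n$. The degeneracy and the
correlations of order at most $k$ determine $\int_{\mathcal M}q$, for all
$\mathcal M$ and all gapped families, if and only if $q$ involves only
$\ch_1,\ldots,\ch_k$.} In particular, the $n$th Chern number requires order
exactly $n$.

\emph{Spin-3/2 in an electric quadrupole field - }The standard example with
$C_2\neq0$ \cite{Avron} is the case $n=2$ of Eq.~\eqref{eq:monopole}. In the
two-qubit basis of Ref.~\cite{Kolodrubetz}, the five quadrupole operators are
\[
\vect\gamma=(\sigma_1^z\sigma_2^z,\ \sigma_1^x\sigma_2^z,\
\sigma_1^y\sigma_2^z,\ \sigma_2^x,\ \sigma_2^y),
\]
and their product is $-1$. The models $H_\pm$ have opposite quadrupole moments
and $C_2=\pm1$. At the north pole $F_{\mu\nu}=\frac i2\gamma_\mu\gamma_\nu P$
for $\mu\ne\nu$, so $\chi_{12,34}\to C_2/4$. By (i), no mean force at any order
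in the drive can tell the two models apart.

In this model the two-point signal can be made maximal. Choose five points
$\vect x_0,\ldots,\vect x_4$ on the sphere. Prepare $\rho$ at $\vect x_0$, jump
to $\vect x_1$, wait for a time $\pi/4$, and measure the energy at $\vect x_2$.
Then jump to $\vect x_3$, wait for $\pi/4$ again, and measure the energy at
$\vect x_4$. Record the outcomes as $s_1,s_2=\pm1$, with $+1$ for the ground
doublet.

Write $\hat x_j=\pm\vect x_j\cdot\vect\gamma$ for $H_\pm$, and let $\wedge$
denote the antisymmetrized matrix product. The first wait applies
$(1+i\hat x_1)/\sqrt2$, turning $4\rho=1+\hat x_0$ into
$1+(\vect x_0\cdot\vect x_1)\hat x_1+i\hat x_1\wedge\hat x_0$. The first
measurement, weighted by $s_1$, acts as $\hat x_2\circ$ and leaves
\[
\hat x_2+(\vect x_0\cdot\vect x_1)(\vect x_1\cdot\vect x_2)
+i\,\hat x_2\wedge\hat x_1\wedge\hat x_0 .
\]
Evolved back through the second wait, $\hat x_4$ becomes
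$(\vect x_3\cdot\vect x_4)\hat x_3-i\hat x_3\wedge\hat x_4$. A quarter of the
trace of the product of these two operators is
\begin{equation}
\langle s_1s_2\rangle=(\vect x_2\cdot\vect x_3)(\vect x_3\cdot\vect x_4)
+C_2\det(\vect x_0,\ldots,\vect x_4).
\label{eq:det}
\end{equation}
When the five points are the coordinate axes, $s_1s_2=C_2$ in every run. Each
outcome alone is a fair coin, and the invariant is stored entirely in their
correlation.

\emph{Experiments - }For a general Hamiltonian, $\chi$ can be measured with one
probe qubit, without taking the limit of weak ramps or weak measurements. Apply
the pulse $e^{-i\theta\sigma_yM}$, treated as instantaneous, where $M$ is a
force. If the probe starts in $|0\rangle$ and $\sigma_x$ is read out with
result $s$, the Kraus operator is $K_s=(\cos\theta M+s\sin\theta M)/\sqrt2$. If
it starts in an eigenstate of $\sigma_y$, the system receives a kick
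$e^{\pm i\theta M}$.

Draw an integer $l\ge0$ with probability $8/[\pi^2(2l+1)^2]$ and set
$\theta=(2l+1)\pi/4L$. The Fourier series of a triangle wave gives
$y=2L\,\mathbb E[(-1)^l\sin\theta y]$ for $|y|\le2L$. Apply this to sums and
differences of eigenvalues of $M$. With a fair sign $\sigma$, one obtains the
exact identities
\begin{align}
M\circ X&=L\,\mathbb E\Big[(-1)^l\sum_s s\,K_sXK_s\Big],\nonumber\\
i[M,X]&=2L\,\mathbb E\big[(-1)^l\sigma\,
e^{i\sigma\theta M}Xe^{-i\sigma\theta M}\big].
\label{eq:probe}
\end{align}
These tools are borrowed. Sequential probes are known to give nested
commutators and anticommutators \cite{WangLiu}, also at finite strength
\cite{Dressel,Du}, and the random angles are a parameter-shift rule
\cite{Theis}.

Give $\mathcal M$ a metric of volume $V$ in which $L$ bounds the force along
every unit vector. One run of the protocol is as follows.
\begin{enumerate}
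\item Draw $\vect\lambda$ uniformly, and draw a random ordering
$(\mu_1,\nu_1,\ldots,\mu_n,\nu_n)$ of the axes of an oriented orthonormal frame
there. Prepare $\rho$ and hold $\vect\lambda$ fixed.
\item For each $j$, draw $t_j$ as above and draw $\tau_j$ with density
proportional to $|r|$. Measure $M_{\nu_j}$ at $t_j$ and kick with $M_{\mu_j}$
at $t_j+\tau_j$, using independent angles.
\item Multiply $(-1)^n$, the sign of the ordering, the signs of the $\tau_j$,
and all the factors $s$, $\sigma$ and $(-1)^l$. Call the result $Y=\pm1$.
\end{enumerate}
Equation~\eqref{eq:probe}, inserted in Eq.~\eqref{eq:L} below, shows that this
samples $\chi$ without bias. Equations~\eqref{eq:main} and \eqref{eq:chk} then
give
\begin{gather}
\Big|Z\,\mathbb E[Y]-\int_{\mathcal M}\ch_n\Big|\le3n\,2^{-m}Z,\nonumber\\
Z=NV\frac{(2n)!}{n!\,(4\pi)^n}(4m\kappa)^{2n}.
\label{eq:Z}
\end{gather}
Choose $m$ so that this bias is at most $\varepsilon/2$. By Hoeffding's
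inequality, $8Z^2\varepsilon^{-2}\ln(2/p)$ runs give accuracy $\varepsilon$
with failure probability at most $p$. At fixed $n$, $\kappa$, $V$ and $p$, this
is
\begin{equation}
O\big(N^2\varepsilon^{-2}\log^{4n}(N/\varepsilon)\big)
\label{eq:runs}
\end{equation}
runs. Conversely, when $2^n$ divides $N$, any force experiment needs at least
$N^2/(18\cdot4^{n-1})$ runs in the worst case to reach $\varepsilon<1$ with
probability $2/3$. This holds however many measurements each run contains
(Appendix~\ref{app:lower}).

When $H(\vect\lambda)$ is time-reversal invariant at every point, $\ch_1=0$,
and rounding with $\varepsilon<1/2$ gives $C_2$ exactly. Products of forms,
such as $\ch_1^2$, are estimated by multiplying the results of independent runs
at the same point, and each extra factor costs another $N^2$. At finite
temperature, an excited population $p_{\rm ex}$ adds at most $2p_{\rm ex}Z$ to
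the bias. The prefactor in Eq.~\eqref{eq:runs} is large, and I do not claim
that the general protocol is cheaper than tomography for a four-level system.

Exact degeneracy, which Ref.~\cite{Kolodrubetz} requires, can also be dropped.
Suppose that the lowest $N$ levels have a spread of at most $w<\Delta$, and
that the whole spectrum has width at most $\Lambda$. Starting from $P/N$,
correlations of order $k$ still determine $\ch_k$, so the classification above
is unchanged. With $n$ measurements per run, $(N/\varepsilon)^{O(1)}$ runs
suffice for $\int\ch_n$, where the exponent depends on $n$, $w$, $\Delta$ and
$\Lambda$ (Appendix~\ref{app:split}).

\emph{Discussion - }The stochastic method of Ref.~\cite{Kolodrubetz} now has a
direct interpretation. For a uniformly random ground state, the covariance of
$\langle F_{\mu\nu}\rangle$ and $\langle F_{\rho\sigma}\rangle$ is
$[\tr(F_{\mu\nu}F_{\rho\sigma})-\tr F_{\mu\nu}\tr F_{\rho\sigma}]/(N+1)$. By
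Eq.~\eqref{eq:main}, this is the $m\to\infty$ limit of
$(\chi_{\mu\nu,\rho\sigma}-\chi_{\mu\nu}\chi_{\rho\sigma})/(N+1)$. The product
of linear responses is therefore a second-order response of the force noise,
diluted by a factor of $N+1$. By (i), no nonlinear response of the mean force
can replace it in general. The four-dimensional Hall effect escapes this
conclusion because a magnetic field couples different momenta, and so is not a
classical trajectory $\vect\lambda(t)$.

The lower bounds are worst-case statements about force experiments. They do not
apply if one can prepare chosen states within the ground level, measure known
matrices in a fixed basis, or hold the system in a superposition of parameter
paths. It remains open whether the $N^2$ scaling can be kept when the ground
level is split.

\onecolumngrid
\appendix
\setcounter{secnumdepth}{1}

\section{Derivation of the response formula\label{app:response}}

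Let $H$ be the Hamiltonian at the base point, shifted so that $HP=0$. Write
$Q=1-P$, $R=QH^{-1}Q$, $\eta=2^{-m}$ and, from here on,
$O(t)=e^{iHt}Oe^{-iHt}$. Differentiating the eigenvalue equation shows that
$PM_\mu P$ is a multiple of $P$ and that $Q(\partial_\mu P)P=RM_\mu P$. Hence
\begin{equation}
F_{\mu\nu}=iP\big(M_\mu R^2M_\nu-M_\nu R^2M_\mu\big)P,\qquad
\|F_{\mu\nu}\|\le2\kappa^2 .
\label{eq:Fsum}
\end{equation}

Let $\varphi(\omega)=\mathbb E\,e^{-i\omega u}$. For $\omega\ge\Delta$ we have
$|\varphi|\le(2/\omega h)^m\le\eta$. Since
$\int_0^\infty Se^{-i\omega t}dt=(1-\varphi)/i\omega$ and
$\int_0^\infty S\,dt=2m/\Delta$, Eq.~\eqref{eq:r} gives
\begin{equation}
g(\omega)\equiv\int_0^\infty r(t)e^{-i\omega t}dt
=-\frac{(1-\varphi)^2}{\omega^2},\qquad
\Big|g(\omega)+\frac1{\omega^2}\Big|\le\frac{3\eta}{\Delta^2}\quad
(\omega\ge\Delta),\qquad
\int_{-\infty}^\infty|r|\,dt=\frac{8m^2}{\Delta^2}.
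\label{eq:g}
\end{equation}
For any operator $O$, averaging over $u_j$ leaves $PO(t_j)P=POP$ unchanged,
while
\begin{equation}
\big\|\,\overline{QO(t_j)P}\,\big\|
=\big\|\,\overline{e^{iHt_j}}\,QOP\big\|\le\eta\|O\|,
\label{eq:dephase}
\end{equation}
and likewise for $PO(t_j)Q$.

Define the maps $\mathcal J_\nu(t)X=M_\nu(t)\circ X$ and
$\mathcal K_\mu(t)X=i[M_\mu(t),X]$. Their norms with respect to the trace norm
are at most $L$ and $2L$. The ramps are disjoint and $r(0)=0$, so the mixed
derivative takes one factor $\mathcal K$ from each ramp and leaves the measured
operators unchanged. As the $u_j$ are independent,
\begin{equation}
\chi=\Tr\big[\overline{\mathcal L_k}\cdots\overline{\mathcal L_1}\,\rho\big],
\qquad
\mathcal L_j=\int d\tau\,r(\tau)\,
\mathcal T\big[\mathcal K_{\mu_j}(t_j+\tau)\,\mathcal J_{\nu_j}(t_j)\big],
\qquad \|\mathcal L_j\|\le b\equiv(4m\kappa)^2,
\label{eq:L}
\end{equation}
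where $\mathcal T$ denotes time ordering. Drop the index $j$. A commutator is a
derivation, so
\begin{equation}
[\mathcal J_\nu(t),\mathcal K_\mu(t')]X=\big(i[M_\nu(t),M_\mu(t')]\big)\circ X .
\label{eq:comm}
\end{equation}
Using this to move every $\mathcal K$ to the left gives
\begin{equation}
\mathcal LX=A(t)\circ X+i[B(t),M_\nu(t)\circ X],\qquad
A=\int_{-\infty}^0r(\tau)\,i[M_\nu,M_\mu(\tau)]\,d\tau,\qquad
B=\int_{-\infty}^\infty r(\tau)M_\mu(\tau)\,d\tau .
\end{equation}
Both $A$ and $B$ are Hermitian, with $\|A\|\le8m^2\kappa^2$ and
$\|B\|\le8m^2L/\Delta^2$.

Two blocks of these operators are needed. Because $r$ is odd,
\[
PAP=-iP\big(M_\nu\,g(H)\,M_\mu-M_\mu\,g(H)^\dagger M_\nu\big)P .
\]
Intermediate ground states cancel here, because $g(0)$ is real and $PMP$ is
scalar. Equations~\eqref{eq:Fsum} and \eqref{eq:g} then give
$\|PAP+F_{\mu\nu}\|\le6\eta\kappa^2$. Similarly
$BP=[g(H)^\dagger-g(H)]M_\mu P$. The bracket vanishes on the ground level, so
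$\|BP\|=\|PB\|\le6\eta L/\Delta^2$.

Now let $X=PXP$ with $\|X\|_1=1$. Suppressing the time argument,
\begin{align*}
\mathcal LX+F_{\mu\nu}\circ X={}&(PAP+F_{\mu\nu})\circ X
+\tfrac i2\big(BXM_\nu-M_\nu XB\big)
+\tfrac i2\big(PBM_\nu X-XM_\nu BP\big)\\
&+\tfrac12\big(QAX+XAQ\big)+\tfrac i2\big(QBM_\nu X-XM_\nu BQ\big).
\end{align*}
Each of the three terms on the first line has trace norm at most
$6\eta\kappa^2$. After averaging over $u$, each of the two terms on the second
line is at most $8m^2\eta\kappa^2$, by Eq.~\eqref{eq:dephase}. Therefore
\[
\big\|\overline{\mathcal L}X+F_{\mu\nu}\circ X\big\|_1
\le(18+16m^2)\eta\kappa^2\le3\eta b .
\]
The maps $\mathcal D_jX=-F_{\mu_j\nu_j}\circ X$ preserve the condition $X=PXP$
and have norm at most $b$. Each term of the telescoping sum
\[
\big(\overline{\mathcal L_k}\cdots\overline{\mathcal L_1}
-\mathcal D_k\cdots\mathcal D_1\big)\rho
=\sum_{j=1}^k\overline{\mathcal L_k}\cdots\overline{\mathcal L_{j+1}}\,
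\big(\overline{\mathcal L_j}-\mathcal D_j\big)\,
\mathcal D_{j-1}\cdots\mathcal D_1\rho
\]
thus has trace norm at most $3\eta b^k$. Taking the trace proves
Eq.~\eqref{eq:main}.

\section{Derivation of the lower bounds\label{app:lower}}

\emph{Charge of the monopoles - }For $P=(1\pm\vect x\cdot\vect\gamma)/2$ we
have $F^n=i^nP(dP)^{2n}$ and
$\Tr[P(dP)^{2n}]=\pm2^{-n-1}(-i)^n(2n)!\,d\mathrm{vol}$. The sphere has volume
$2^{2n+1}\pi^nn!/(2n)!$, so Eq.~\eqref{eq:def} gives $\int\ch_n=\pm1$.

\emph{Statements (i)--(iii) - }Let $\mathcal A$ be the complex Clifford algebra
with self-adjoint generators $\xi_0,\ldots,\xi_{2n}$. It has a basis of
monomials $\xi_I$, labeled by subsets $I$ of the generators. Let
$\mathcal A_d$ be the span of those with $|I|\le d$. The assignments
$\xi_a\mapsto\pm\gamma_a$ define two representations, which send the same
element $-\vect x\cdot\vect\xi$ to $H_\pm$. Every observable is a multiple of a
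unit vector $\hat y=\vect y\cdot\vect\xi$, and every function of it has the
form $\alpha+\beta\hat y$, with coefficients that do not depend on the
representation. Any probability or correlation is therefore the trace of a
single element of $\mathcal A$, evaluated in one representation or the other.

If $0<|I|<2n+1$, some generator anticommutes with $\xi_I$, so its trace
vanishes in both representations. Hence \emph{the two traces agree on
$\mathcal A_{2n}$}. It remains to show that the relevant elements lie there.

The commutator $[\xi_a,\xi_I]$ is nonzero in only two cases. If $|I|$ is odd
and $a\notin I$, it has degree $|I|+1$. If $|I|$ is even and $a\in I$, it has
degree $|I|-1$. Each $\mathcal A_{2j}$ is thus invariant under commutators with
observables, and so under any drive. (For $j=1$ this is the familiar closure of
linear and quadratic Majorana operators \cite{Knill}.) It is also invariant
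under $X\mapsto\hat yX\hat y$, since $\hat y=-ie^{i\pi\hat y/2}$.

The initial state lies in $\mathcal A_1$, and each Heisenberg observable lies
in $\mathcal A_2$. A correlation of order $k<n$ is then the trace of an element
of $\mathcal A_{2k+1}\subset\mathcal A_{2n}$, which proves (i).

A measurement outcome with Kraus operator $\alpha+\beta\hat y$ acts as
\begin{equation}
X\mapsto|\alpha|^2X+|\beta|^2\hat yX\hat y
+\alpha\beta^*X\hat y+\alpha^*\beta\,\hat yX,
\label{eq:kraus}
\end{equation}
which maps $\mathcal A_{2j}$ into $\mathcal A_{2j+2}$. Fix a string of $k<n$
outcomes, and with it all adaptive choices. The unnormalized state starts in
$\mathcal A_2$ and ends in $\mathcal A_{2k+2}\subset\mathcal A_{2n}$. This
proves (ii).

If an outcome is ignored, Eq.~\eqref{eq:kraus} is summed over outcomes.
Completeness of the Kraus operators gives
$\sum(\alpha\beta^*+\alpha^*\beta)=0$, so the last two terms add up to a
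multiple of $[\hat y,X]$. An ignored measurement therefore preserves
$\mathcal A_{2j}$, which proves (iii).

For a direct sum of monopoles, all operations are block diagonal. The initial
weight of each block does not depend on its sign, so (i)--(iii) apply block by
block.

\emph{Classification - }If $q$ involves only $\ch_1,\ldots,\ch_k$, then
Eq.~\eqref{eq:chk} determines it pointwise. Otherwise $q$ contains, with a
nonzero coefficient, a monomial $\ch_{j_1}\cdots\ch_{j_d}$ with $j_1>k$. On
$\mathcal M=S^{2j_1}\times\cdots\times S^{2j_d}$, take the direct sum of one
monopole for each factor, with signs $\epsilon_a$. All blocks have energies
$\pm1$, so the ground level is degenerate and gapped.

Let $z_a$ be the unit volume class of the $a$th sphere, so that $z_a^2=0$.
Additivity of the Chern character gives $\ch_j=\sum_{a:\,j_a=j}\epsilon_az_a$.
A monomial has a nonzero integral only if it supplies each $z_a$ exactly once,
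and only the chosen monomial does so. Thus $\int q$ is a nonzero constant times
$\prod_a\epsilon_a$. Reversing $\epsilon_1$ changes $\int q$. By (i) with
$n=j_1$, it changes no correlation of order at most $k$, and it does not change
$N$.

\emph{Number of runs - }On $S^{2n}$ take a direct sum of $K=N/2^{n-1}$
monopoles, with $K$ even. Let either $K/2$ or $K/2+1$ of them be $H_+$ and the
rest $H_-$, so that $\int\ch_n$ is $0$ or $2$. The initial state gives every
block the weight $1/K$, and no operation mixes blocks. Each run can therefore
be simulated by tossing one coin, which selects $H_+$ with probability $1/2$ or
$1/2+1/K$. This remains true if runs are chosen adaptively.

The relative entropy of the biased coin from the fair one is at most $4/K^2$.
By Pinsker's inequality, the records of $n_{\rm run}$ runs differ by at most
$\sqrt{2n_{\rm run}}/K$ in total variation. Success with probability $2/3$
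requires a difference of at least $1/3$, so $n_{\rm run}\ge K^2/18$.

\section{Extension to a split ground level\label{app:split}}

Here $P$ projects on the lowest $N$ levels, and $w<\Delta\le\Lambda$ are known
bounds. Constants may depend on $k$, $L$, $w$, $\Delta$ and $\Lambda$, but not
on $N$ or the dimension of the Hilbert space. For a function $f$, let $f[O]$
have matrix elements $f(E_a-E_b)O_{ab}$ in the energy basis. Spectral filters
of this kind are standard in quasi-adiabatic continuation \cite{Hastings}.

Let $m\ge2$ and $\delta=(\Delta-w)/2$. Define $\psi$ by convolving the
indicator function of $(w+\Delta)/2\le|\omega|\le2\Lambda$ with $m$ centered,
normalized boxes of width $\delta/m$. Then $\psi=1$ for
$\Delta\le|\omega|\le\Lambda$, while $\psi=0$ for
$|\omega|\le(3w+\Delta)/4$ and for $|\omega|\ge3\Lambda$. Put
$f_1=\psi/\omega$ and $f_2=1-\psi$.

Differentiating $[H,P]=0$ shows that $W_\mu=f_1[M_\mu]$ satisfies
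\[
PW_\mu P=0,\qquad QW_\mu P=Q(\partial_\mu P)P,\qquad
PW_\mu Q=-P(\partial_\mu P)Q .
\]
The filter $f_2$ keeps the ground block of an operator and removes the blocks
between $P$ and $Q$. Hence
\begin{equation}
\Phi_{\mu\nu}=f_2\big[\,i[W_\nu,W_\mu]\,\big]\quad\text{commutes with }P,
\qquad P\Phi_{\mu\nu}P=F_{\mu\nu}.
\end{equation}
It follows that
$\Tr[\Phi_{\mu_k\nu_k}\circ(\cdots\circ(\Phi_{\mu_1\nu_1}\circ\rho))]$ is
exactly the curvature trace in Eq.~\eqref{eq:main}.

Set $t_0=1/4\Lambda$ and expand $f_1=\sum_la_le^{i\omega lt_0}$ and
$f_2=\sum_lb_le^{i\omega lt_0}$ on $|\omega|\le4\pi\Lambda$. By
Eq.~\eqref{eq:comm},
\begin{equation}
\Phi_{\mu\nu}\circ X=\sum_{l,l',l''}b_l\,a_{l'}a_{l''}\,
\big[\mathcal J_\nu\big((l+l')t_0\big),\,
\mathcal K_\mu\big((l+l'')t_0\big)\big]X .
\label{eq:split}
\end{equation}
The construction gives $|\psi^{(j)}|\le(2m/\delta)^j$ for $j\le m$. By
Leibniz's rule, the $j$th derivatives of $f_1$ and $f_2$ are at most $C(Cm)^j$.
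Integration by parts then gives
$|a_l|,|b_l|\le C\min\{1,(Cm/|l|)^m\}$, after enlarging $C$. Each series thus
has absolute sum $O(m)$, and its tail beyond $|l|=4Cm$ is $O(2^{-m})$.

Truncate the series there and insert Eq.~\eqref{eq:split} into the trace. Up to
an error $O(m^{3k}2^{-m})$, the result is a sum with total weight $O(m^{3k})$.
Each term is a sequence of $k$ kicks and $k$ measurements, separated by free
evolutions $\mathcal U^{J}$ with $|J|=O(m)$, where
$\mathcal UX=e^{-iHt_0}Xe^{iHt_0}$.

Some of these evolutions run backward in time, and they must be replaced by
forward ones. With respect to the trace norm,
$\|1-\mathcal U\|\le\Lambda t_0=1/4$. For $J\ge1$ we therefore have
\[
\mathcal U^{-J}=\sum_{j\ge0}\binom{J+j-1}{j}(1-\mathcal U)^j,\qquad
\binom{J+j-1}{j}\le2^{J+j}.
\]
Stopping at $j=J+m$ makes an error of at most $2^{-m}$. It leaves a polynomial
in $\mathcal U$ of norm at most $2$, whose coefficients have absolute sum at
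most $2^{3J+2m+1}$. After these replacements every term is a physical sequence,
the total error is still $O(m^{3k}2^{-m})$, and the total weight is $2^{O(m)}$.

A kick is a derivative of Eq.~\eqref{eq:G} with respect to the drive. Letting
$m\to\infty$ therefore shows that correlations of order $k$ determine $\ch_k$.
For the cost, take $k=n$, sample the terms in proportion to their absolute
weights, and implement them with Eq.~\eqref{eq:probe}. The estimator of
$\int\ch_n$ is bounded by $NV2^{O(m)}$ and has bias $O(NVm^{3n}2^{-m})$.
Choosing $m=O(\log(N/\varepsilon))$ and applying Hoeffding's inequality gives
$(N/\varepsilon)^{O(1)}$ runs at fixed $V$ and failure probability.

\begin{thebibliography}{99}
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs,
Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Gritsev} V. Gritsev and A. Polkovnikov, Proc. Natl. Acad. Sci. USA
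\textbf{109}, 6457 (2012).
\bibitem{Schroer} M. D. Schroer \emph{et al.}, Phys. Rev. Lett. \textbf{113},
050402 (2014).
\bibitem{Roushan} P. Roushan \emph{et al.}, Nature \textbf{515}, 241 (2014).
\bibitem{Avron} J. E. Avron, L. Sadun, J. Segert, and B. Simon, Commun. Math.
Phys. \textbf{124}, 595 (1989).
\bibitem{Kolodrubetz} M. Kolodrubetz, Phys. Rev. Lett. \textbf{117}, 015301
(2016); arXiv:1602.03892.
\bibitem{Sugawa} S. Sugawa, F. Salces-Carcoba, A. R. Perry, Y. Yue, and
I. B. Spielman, Science \textbf{360}, 1429 (2018).
\bibitem{Weisbrich} H. Weisbrich, R. L. Klees, G. Rastelli, and W. Belzig,
PRX Quantum \textbf{2}, 010310 (2021).
\bibitem{Ding} H.-T. Ding \emph{et al.}, Phys. Rev. A \textbf{105}, 012210
(2022).
\bibitem{Mera} B. Mera, A. Zhang, and N. Goldman, SciPost Phys. \textbf{12},
018 (2022).
\bibitem{Qi} X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B \textbf{78},
195424 (2008).
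\bibitem{Lohse} M. Lohse, C. Schweizer, H. M. Price, O. Zilberberg, and
I. Bloch, Nature \textbf{553}, 55 (2018).
\bibitem{Bouhiron} J.-B. Bouhiron \emph{et al.}, Science \textbf{384}, 223
(2024).
\bibitem{Petrides} I. Petrides, H. M. Price, and O. Zilberberg, Phys. Rev. B
\textbf{98}, 125431 (2018).
\bibitem{Neupert} T. Neupert, C. Chamon, and C. Mudry, Phys. Rev. B
\textbf{87}, 245103 (2013).
\bibitem{WangBraunstein} Z.-W. Wang and S. L. Braunstein, arXiv:2608.18527.
\bibitem{Wei} M. Wei \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 036202
(2023).
\bibitem{Imamura} S. Imamura, S. Ae, K. Sakamoto, R. Hayakawa, and C. Kiumi,
arXiv:2609.35978.
\bibitem{WangLiu} P. Wang, C. Chen, X. Peng, J. Wrachtrup, and R.-B. Liu,
Phys. Rev. Lett. \textbf{123}, 050603 (2019).
\bibitem{Dressel} J. Dressel, J. R. Gonz\'alez Alonso, M. Waegell, and
N. Yunger Halpern, Phys. Rev. A \textbf{98}, 012132 (2018).
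\bibitem{Du} Y.-M. Du, arXiv:2611.39324.
\bibitem{Theis} D. O. Theis, Quantum \textbf{7}, 1052 (2023).
\bibitem{Knill} E. Knill, arXiv:quant-ph/0108033.
\bibitem{Hastings} M. B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72},
045141 (2005).
\end{thebibliography}

\end{document}
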